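\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title[The critical Lieb-Thirring inequality on the half-line]
{A short proof of the critical Lieb-Thirring inequality on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Ekholm and Frank,
\begin{equation*}
\tr\left(-\frac{d^2}{dr^2}-\frac1{4r^2}-V\right)_-^\gamma
\leq C_{\gamma,\alpha}\int_{\R_+}V(r)_+^{\gamma+\frac{1+\alpha}2}r^\alpha\,dr,
\end{equation*}
where $0\leq\alpha<1$ and $\gamma\geq\frac{1-\alpha}2$. The proof also
shows that the sharp constant for $\gamma=\frac{1-\alpha}2$ is
$\sup_{R>0}R^{1-\alpha}I_0(R)K_0(R)$.
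\end{abstract}

\maketitle


\section{Introduction}

This paper is about bounds on the negative eigenvalues of
one-dimensional Schr\"odinger operators which are linear in the
potential. The model for such bounds is the endpoint case of the
Lieb-Thirring inequalities \cite{LiTh},
\begin{equation}\label{eq:line}
\tr_{L_2(\R)}\left(-\frac{d^2}{dx^2}-V\right)_-^{1/2}
\leq\frac12\int_\R V(x)_+\,dx,
\end{equation}
where $v_\pm:=\max\{\pm v,0\}$. Weidl \cite{Wei} proved it, with a
larger constant, by Neumann bracketing. Hundertmark-Lieb-Thomas
\cite{HuLiTh} reached the sharp constant $1/2$ through a monotonicity
property of the Birman-Schwinger operator, and Hundertmark-Laptev-Weidl
\cite{HuLaWe} reduced that property to a few lines.

Weighted inequalities on the half-line $\R_+=(0,\infty)$ were obtained
by Egorov-Kondrat'ev \cite{EgKo} for non-critical exponents.
Ekholm-Frank \cite{EkFr} settled the critical case and showed that one
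may even subtract the sharp Hardy weight: for $0\leq\alpha<1$,
\begin{equation}\label{eq:critical}
\tr_{L_2(\R_+)}\left(-\frac{d^2}{dr^2}-\frac1{4r^2}-V\right)_-^{\frac{1-\alpha}2}
\leq C\int_{\R_+}V(r)_+\,r^\alpha\,dr.
\end{equation}
For $\alpha=0$ they placed the sharp constant between $0.533$ and
$1.185$. Their proof extends Weidl's. It needs a partition of $\R_+$
adapted to $V$, a Poincar\'e-Sobolev inequality and a resolvent bound
which are uniform in the position of an interval, and, for the value
$1.185$, a numerical maximization in two variables. Ekholm-Enblom
\cite{EkEn} carried the bracketing method over to fourth-order
operators, in a form that needs no Green's function. The comparison
theorem of Frank-Simon-Weidl \cite{FrSiWe} transfers \eqref{eq:line}
to operators whose ground state is bounded above and away from zero,
but the ground state here is $\sqrt r$.

We shall prove \eqref{eq:critical} without dividing the half-line, by
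adapting the argument of \cite{HuLiTh,HuLaWe}. On the line that
argument exploits the fact that the Green's function at energy $-k^2$,
multiplied by $2k$, equals $e^{-k|x-y|}$, so that its diagonal does not
depend on $k$. No such normalization by a constant exists in our
setting. Our observation is that one can normalize by a
\emph{function} instead. The Green's function, divided on both sides by
the square root of its diagonal, is again an exponential kernel, now
with a variable decay rate which increases with $k$. The factors that
were divided out are multiplication operators, so a pointwise bound on
them suffices to estimate each eigenvalue. What remains is covered by
the monotonicity lemma of \cite{HuLiTh}, whose short proof we include.

For a delta potential in the best position nothing is lost in these
steps. We therefore obtain the sharp constant in \eqref{eq:critical},
which to our knowledge had not been determined. No result of
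\cite{EkFr} is used, and neither is \eqref{eq:line}.


\section{Main result}

Let $H_0\geq0$ be the operator in $L_2(\R_+)$ generated by the closure
of the form
\begin{equation*}
h[u]:=\int_{\R_+}\left(|u'|^2-\frac{|u|^2}{4r^2}\right)dr,
\qquad u\in C_0^\infty(\R_+).
\end{equation*}
For a real, locally integrable $V$ we define $H_0-V$ in the same way
from $h[u]-\int V|u|^2\,dr$. We shall see that this form is lower
semi-bounded and closable whenever the right hand side of
\eqref{eq:result} is finite. With the modified Bessel functions $I_0$
and $K_0$ we put
\begin{equation}\label{eq:calpha}
c_\alpha:=\sup_{R>0}R^{1-\alpha}I_0(R)K_0(R).
\end{equation}

\begin{theorem}\label{main}
Let $0\leq\alpha<1$ and $\gamma\geq\gamma_c:=\frac{1-\alpha}2$. There
is a finite constant $C_{\gamma,\alpha}$ such that for all $V$
\begin{equation}\label{eq:result}
\tr(H_0-V)_-^\gamma
\leq C_{\gamma,\alpha}\int_{\R_+}V(r)_+^{\gamma+\frac{1+\alpha}2}r^\alpha\,dr.
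\end{equation}
For $\gamma=\gamma_c$ the sharp constant is
$C_{\gamma_c,\alpha}=c_\alpha$. In particular,
$0.533<C_{1/2,0}\leq1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{EkFr}, including its numerical bounds.
The inequality $C_{\gamma_c,\alpha}\geq c_\alpha$ is due to Ekholm and
Frank, who also found numerically that $c_0\approx0.533$, with the
supremum attained at $R\approx1.075$. Thus their lower bound is the
true value.
\end{remark}


\section{Proof of the Lieb-Thirring inequality}

We state two lemmas in Subsection \ref{sec:kernels} and deduce Theorem
\ref{main} from them in Subsection \ref{sec:proof}. The lemmas are
proved in Section \ref{sec:lemmas}.

\subsection{Exponential kernels}\label{sec:kernels}

The first lemma expresses the Green's function through its diagonal.
Formulas of this kind are classical in Sturm-Liouville theory, see for
instance Davies-Harrell \cite{DaHa}.

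\begin{lemma}\label{green}
For $k>0$ let $g_k(r):=rI_0(kr)K_0(kr)$. Then $(H_0+k^2)^{-1}$ has the
integral kernel
\begin{equation}\label{eq:green}
G_k(r,s)=\sqrt{g_k(r)}\,
\exp\left(-\left|\int_r^s\frac{dt}{2g_k(t)}\right|\right)\sqrt{g_k(s)},
\end{equation}
and $g_k(r)$ is non-increasing in $k$. Moreover, $c_\alpha<\infty$ for
$0\leq\alpha<1$, and $0.533<c_0\leq1$.
\end{lemma}

For a compact operator $A\geq0$ we write
$\mu_1(A)\geq\mu_2(A)\geq\ldots$ for its eigenvalues, counted with
multiplicity, and $S_n(A):=\mu_1(A)+\dots+\mu_n(A)$. The second lemma
is the monotonicity lemma of Hundertmark-Lieb-Thomas \cite{HuLiTh}, who
already allowed for a variable decay rate.

\begin{lemma}\label{mono}
Let $0\leq W\in L_1(\R_+)$. For a continuous function $\rho\geq0$ on
$\R_+$ let $L[\rho]$ be the operator in $L_2(\R_+)$ with kernel
\begin{equation*}
\sqrt{W(r)}\,\exp\left(-\left|\int_r^s\rho(t)\,dt\right|\right)\sqrt{W(s)}.
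\end{equation*}
Then $L[\rho]$ is compact and non-negative. If $\rho\geq\sigma\geq0$
are continuous, then for all $n$
\begin{equation*}
S_n(L[\rho])\leq S_n(L[\sigma])\leq\int_{\R_+}W\,dr.
\end{equation*}
\end{lemma}

\subsection{Proof of the main theorem}\label{sec:proof}

The substance of the proof is in Step 1; the other three steps are
routine. In Steps 1 and 2 we take $V\geq0$ bounded and with compact
support in $\R_+$.

\emph{Step 1. The critical exponent.}
The operator $B_k:=\sqrt V(H_0+k^2)^{-1}\sqrt V$ is Hilbert-Schmidt,
since its kernel is bounded and compactly supported. By the
Birman-Schwinger principle (see, e.g., \cite{FrLaWe}) the number of
eigenvalues of $H_0-V$ below $-k^2$ equals the number of eigenvalues of
$B_k$ above $1$, and the negative spectrum of $H_0-V$ consists of
eigenvalues $-k_1^2\leq-k_2^2\leq\ldots$, $k_j>0$, with
$\mu_j(B_{k_j})=1$.

We use Lemma \ref{mono} with $W(r):=c_\alpha V(r)r^\alpha$. According
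to \eqref{eq:green},
\begin{equation*}
k^{1-\alpha}B_k=m_k\,L\!\left[\tfrac1{2g_k}\right]m_k,
\qquad
m_k(r):=\left(\frac{(kr)^{1-\alpha}I_0(kr)K_0(kr)}{c_\alpha}\right)^{1/2},
\end{equation*}
and $0\leq m_k\leq1$ by \eqref{eq:calpha}. Put
$L_j:=L[1/(2g_{k_j})]$. Since $\mu_j(M^*AM)\leq\|M\|^2\mu_j(A)$ for
any bounded operator $M$, we get
\begin{equation}\label{eq:single}
k_j^{1-\alpha}=\mu_j\big(k_j^{1-\alpha}B_{k_j}\big)\leq\mu_j(L_j).
\end{equation}
For $j\geq2$ we have $k_{j-1}\geq k_j$, and hence
$1/g_{k_{j-1}}\geq1/g_{k_j}$ by Lemma \ref{green}. Lemma \ref{mono}
therefore gives
\begin{equation*}
\mu_j(L_j)=S_j(L_j)-S_{j-1}(L_j)\leq S_j(L_j)-S_{j-1}(L_{j-1}).
\end{equation*}
As $\mu_1(L_1)=S_1(L_1)$, the sum of \eqref{eq:single} over the first
$N$ eigenvalues is bounded by a telescoping sum, and
\begin{equation*}
\sum_{j=1}^Nk_j^{1-\alpha}\leq S_N(L_N)\leq\int_{\R_+}W\,dr
=c_\alpha\int_{\R_+}V(r)r^\alpha\,dr.
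\end{equation*}
This proves \eqref{eq:result} for $\gamma=\gamma_c$ with the constant
$c_\alpha$.

\emph{Step 2. Larger exponents.}
Let $\delta:=\gamma-\gamma_c>0$. Following Aizenman-Lieb \cite{AiLi} we
use
$\int_0^\infty t^{\delta-1}(a-t)_+^q\,dt=\mathrm B(\delta,q+1)\,a_+^{q+\delta}$,
where $\mathrm B$ is the beta function. Since
$H_0-V+t\geq H_0-(V-t)_+$, Step 1 yields
\begin{align*}
\mathrm B(\delta,\gamma_c+1)\tr(H_0-V)_-^\gamma
&=\int_0^\infty t^{\delta-1}\tr(H_0-V+t)_-^{\gamma_c}\,dt\\
&\leq c_\alpha\int_0^\infty t^{\delta-1}\int_{\R_+}(V(r)-t)_+\,r^\alpha\,dr\,dt\\
&=c_\alpha\,\mathrm B(\delta,2)\int_{\R_+}V(r)^{1+\delta}r^\alpha\,dr.
\end{align*}
This is \eqref{eq:result}, because
$1+\delta=\gamma+\frac{1+\alpha}2$.

\emph{Step 3. General potentials.}
Suppose that the right hand side of \eqref{eq:result} is finite, and let
\begin{equation*}
\lambda_j(V):=\inf_F\ \max_{u\in F,\ \|u\|=1}
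\left(h[u]-\int_{\R_+}V|u|^2\,dr\right),
\end{equation*}
where $F$ runs through the $j$-dimensional subspaces of
$C_0^\infty(\R_+)$. The potentials
$V_n:=\min\{V_+,n\}\chi_{(1/n,n)}$ increase to $V_+$, and the
corresponding forms converge uniformly on the unit sphere of each $F$.
Hence $\lambda_j(V_n)\downarrow\lambda_j(V_+)\leq\lambda_j(V)$. By
Steps 1 and 2 and monotone convergence, $\sum_j\lambda_j(V)_-^\gamma$
is at most the right hand side of \eqref{eq:result}. The same argument
gives $\lambda_1(2V_+)>-\infty$. Thus $V_+$ is form bounded with
respect to $h$ with relative bound at most $1/2$, and the form of
$H_0-V$ is lower semi-bounded and closable. Now \eqref{eq:result}
follows from the min-max principle.

\emph{Step 4. Sharpness.}
As in \cite{EkFr} we approximate a delta potential. Let $R>0$ and
$\beta>1/g_1(R)$, and take
$V=\beta\epsilon^{-1}\chi_{(R,R+\epsilon)}$. For the unit vector
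$f=\epsilon^{-1/2}\chi_{(R,R+\epsilon)}$ the continuity of $G_1$ gives
$(B_1f,f)\to\beta g_1(R)>1$ as $\epsilon\to0$. So for small $\epsilon$
the operator $H_0-V$ has an eigenvalue below $-1$, and any constant $C$
for which \eqref{eq:critical} holds satisfies $1\leq C\beta R^\alpha$.
Letting $\beta\downarrow1/g_1(R)$ and taking the supremum over $R$, we
find $C\geq c_\alpha$. Hence the sharp constant is $c_\alpha$, and the
bounds on $C_{1/2,0}=c_0$ are those of Lemma \ref{green}. \qed


\section{The exponential kernels}\label{sec:lemmas}

\subsection{Green's function}

The facts about Bessel functions used here are all in
\cite[Section 9.6]{AbSt}. In particular, $I_0,I_1,K_0,K_1$ are positive
on $\R_+$, $I_0'=I_1$, $K_0'=-K_1$, and
\begin{equation}\label{eq:wronski}
x\big(I_1(x)K_0(x)+I_0(x)K_1(x)\big)=1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{green}]
The substitution $u=\sqrt r\,v$ turns $h[u]$ into $\int|v'|^2r\,dr$.
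As $C_0^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, it
identifies $H_0$ with the Laplacian on radial functions in $\R^2$. The
solutions of $-u''-u/(4r^2)+k^2u=0$ which are admissible at zero and at
infinity are therefore $\sqrt rI_0(kr)$ and $\sqrt rK_0(kr)$,
respectively. Their Wronskian is one by \eqref{eq:wronski}, which gives
the familiar formula
\begin{equation*}
G_k(r,s)=G_k(s,r)=\sqrt{rs}\,I_0(kr)K_0(ks),\qquad r\leq s.
\end{equation*}
With $q(t):=I_0(kt)/K_0(kt)$ the right hand side equals
$\sqrt{g_k(r)g_k(s)}\sqrt{q(r)/q(s)}$. Since $(\log q)'=1/g_k$ by
\eqref{eq:wronski}, this is \eqref{eq:green}.

If $0<k\leq l$, then $G_k-G_l$ is the continuous kernel of the
non-negative operator $(H_0+k^2)^{-1}-(H_0+l^2)^{-1}$. Its diagonal
$g_k-g_l$ is therefore non-negative.

It remains to bound $c_\alpha$. From
$K_\nu(x)=\int_0^\infty e^{-x\cosh t}\cosh(\nu t)\,dt$ we see that
$K_0\leq K_1$, so \eqref{eq:wronski} implies $RI_0(R)K_0(R)\leq1$. Thus
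$c_0\leq1$. Together with $I_0(R)K_0(R)\sim-\log R$ as $R\to0$ this
also gives $c_\alpha<\infty$ for $0<\alpha<1$. Finally, if $\gamma_E$
is Euler's constant, then $\log2-\gamma_E>0.11593$, and the first terms
of the series \cite[9.6.12, 9.6.13]{AbSt} give
\begin{align*}
I_0(1)&>1+\tfrac14+\tfrac1{64}+\tfrac1{2304}>1.26605,\\
K_0(1)&>(\log2-\gamma_E)I_0(1)+\tfrac14+\tfrac3{128}+\tfrac{11}{13824}>0.421.
\end{align*}
Hence $c_0\geq I_0(1)K_0(1)>0.533$.
\end{proof}

\subsection{The monotonicity lemma}

We use the averaging argument of Hundertmark-Laptev-Weidl
\cite{HuLaWe}, together with Ky Fan's principle: for compact $A\geq0$
the number $S_n(A)$ is the supremum of $\sum_{i=1}^n(Af_i,f_i)$ over
all orthonormal systems $f_1,\dots,f_n$.

\begin{proof}[Proof of Lemma \ref{mono}]
The kernel of $L[\rho]$ is bounded by $\sqrt{W(r)W(s)}$, so $L[\rho]$
is Hilbert-Schmidt. Put $\phi(r):=\int_1^r(\rho-\sigma)\,dt$. Because
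$\sigma$ and $\rho-\sigma$ are both non-negative, the kernel of
$L[\rho]$ is that of $L[\sigma]$ multiplied by
\begin{equation*}
e^{-|\phi(r)-\phi(s)|}
=\int_\R e^{ip(\phi(r)-\phi(s))}\,\frac{dp}{\pi(1+p^2)}.
\end{equation*}
For $f\in L_2(\R_+)$ we have $\sqrt Wf\in L_1(\R_+)$, and Fubini's
theorem gives
\begin{equation}\label{eq:average}
(L[\rho]f,f)
=\int_\R\big(L[\sigma]e^{-ip\phi}f,e^{-ip\phi}f\big)\,\frac{dp}{\pi(1+p^2)}.
\end{equation}
The operator $L[0]=(\,\cdot\,,\sqrt W)\sqrt W$ is non-negative, so the
choice $\sigma=0$ shows that $L[\rho]\geq0$. Multiplication by
$e^{-ip\phi}$ preserves orthonormality, and the measure in
\eqref{eq:average} has mass one. Summing \eqref{eq:average} over an
orthonormal system we thus obtain $S_n(L[\rho])\leq S_n(L[\sigma])$.
For the pair $\sigma\geq0$ this inequality reads
$S_n(L[\sigma])\leq S_n(L[0])=\int_{\R_+}W\,dr$.
\end{proof}


\end{document}
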